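# Power Law Random SAT Has No Algorithmic Gap at the Critical Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uniform random $k$-SAT is believed to be hard for a wide range of densities below its satisfiability threshold. Industrial instances are often easy, and power law random SAT was introduced to find out whether their uneven variable frequencies are a reason. In this model, the exponent $\beta^*=(2k-1)/(k-1)$ separates formulas that are unsatisfiable at every constant density from formulas that are satisfiable at small densities.

We prove that the hard range closes at $\beta^*$, for every $k\ge3$. There is a threshold $r_k^*=\Theta(2^k)$ with two properties. Above it, every assignment violates a constant fraction of the clauses. Up to it, a polynomial-time algorithm satisfies all but an arbitrarily small constant fraction. As $\beta$ decreases to $\beta^*$, the algorithm therefore reaches a $1-o(1)$ fraction of the satisfiability threshold. For formulas that grow one variable at a time, the gap is absent for every exponent $\beta\ge\beta^*$.

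## 1 Introduction

Why SAT solvers succeed on large practical instances is a long-standing question. One way to approach it is to add a feature of such instances to a random model and to ask whether the model becomes easier.

**Uniform random SAT:** The satisfiability threshold of uniform random $k$-SAT is now well understood. Ding, Sly and Sun [9] located it for large $k$, Carenini [6] proved that it exists for all $k$, and Panchenko [22] and Achlioptas and Vorobyev [2] determined its value. It is about $2^k\ln 2$. Known efficient algorithms stop near $2^k\ln k/k$ [8]. Bresler and Huang [5] proved that, for large $k$, local and low-degree algorithms fail beyond roughly $4.911$ times this density, even if they may violate a small constant fraction of the clauses. The interval in between is the *algorithmic gap*.

**Power law random SAT:** Ansótegui, Bonet and Levy [3] proposed drawing the variables of each clause from a power law with exponent $\beta$. We call this the *static* model. Friedrich, Krohmer, Rothenberger, Sauerwald and Sutton [13] identified the critical exponent
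$$\beta^*=\frac{2k-1}{k-1}.$$
Below it, formulas of constant density are unsatisfiable. Above it, an efficient algorithm solves them at sufficiently small densities. In their experiments for $k=3$, the region of solver timeouts narrows as $\beta$ decreases and disappears near $\beta^*=5/2$. Later work studied the sharpness of the threshold and the case $k=2$ [14], and proved resolution lower bounds for unsatisfiable formulas [4]. We are not aware of an earlier algorithm that provably reaches the threshold for any exponent when $k\ge3$.

**Our results:** Besides the static model we consider a *growing* model, in which each new variable arrives with clauses on earlier variables. The two models agree asymptotically at $\beta^*$. Section 2 has the definitions. We write $r$ for the clause-variable ratio.

**Theorem 1.1.** *Let $k\ge3$, and let $\Phi$ be a static formula with exponent $\beta^*$ or a growing formula with any exponent $\beta\in[\beta^*,\infty]$. There is a constant $r^*\in(0,\infty)$, depending only on $k$ and $\beta$, such that:*

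1. *If $r>r^*$, there is $c>0$ such that w.h.p. every assignment violates at least $cn$ clauses.*
2. *If $r\le r^*$, then for every $\varepsilon>0$ a randomized polynomial-time algorithm w.h.p. finds an assignment that violates at most $\varepsilon n$ clauses.*

*At $\beta^*$ both models have the same threshold $r_k^*$, and $2^{k-1}/\pi\le r_k^*\le2^k\ln2$.*

Some violated clauses must be allowed here, because with probability bounded away from zero the first $k$ variables already carry all $2^k$ possible clauses.

For static formulas with $\beta>\beta^*$, let $r_{\rm sat}(\beta)$ be the supremum of the densities at which the probability of satisfiability does not tend to zero. Let $r_{\rm alg}(\beta)$ be the supremum of those at which the conclusion of part 2 holds.

**Theorem 1.2.** *Let $k\ge3$ and $b=(\beta-2)/(\beta-1)$. Then $r_{\rm alg}(\beta)\ge r_k^*/(kb)^k$ for all $\beta>\beta^*$, and $\limsup_{\beta\downarrow\beta^*}r_{\rm sat}(\beta)\le r_k^*$. In particular,*
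$$r_{\rm alg}(\beta)\ge(1-o(1))\,r_{\rm sat}(\beta)\qquad\text{as }\beta\downarrow\beta^*.$$

Both theorems concern nearly satisfying assignments. We do not obtain exact solutions.

**Techniques:** If the variables are indexed on a logarithmic scale, the formula looks the same at every position. We construct a system of messages with the same symmetry and use it twice. First, it gives a lower bound on the number of violated clauses, by the interpolation method of Franz and Leone [12] and Panchenko and Talagrand [23]. Second, it serves as a plan for the algorithm. The plan can be followed if the variables of a clause rarely make large revisions in the same round. This holds because their positions on the scale are random.

Deriving an algorithm from such a bound goes back to Subag [25], Montanari [19] and El Alaoui, Montanari and Sellke [11], who treat dense spin glasses and reach the optimum when there is no overlap gap. The phenomenon is related to threshold saturation in spatially coupled codes [17] and to the capacity-achieving erasure codes of Shokrollahi [24]. For spatially coupled SAT, Hassani, Macris and Urbanke [16] predicted saturation in the limit of large coupling windows; see also [1]. Our models have no such parameter to send to infinity. Section 5 combines Marton's coupling [18] with the technique of inserting constraints one at a time and resampling locally, used by Efthymiou [10] and by Galanis and Zhang [15].

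## 2 Definition of the Model and Preliminaries

Fix $k\ge3$ and put $b=(\beta-2)/(\beta-1)$. Then $\beta^*$ corresponds to $b=1/k$, and $\beta=\infty$ to $b=1$. The variables are numbered $1,\dots,n$, and every literal is negated independently with probability $1/2$.

**Definition 2.1 (Static model).** Draw $\lfloor rn\rfloor$ independent clauses. The $k$ variables of a clause are drawn independently with probabilities $p_j\propto j^{b-1}$, conditioned on being distinct.

This is the concrete power law model of [13], with the numbering reversed.

**Definition 2.2 (Growing model).** Each variable $i\ge k$ brings an independent Poisson$(r)$ number of clauses. Each of them contains $i$ and $k-1$ variables $j<i$, drawn independently with probabilities proportional to $j^{b-1}$ and conditioned on being distinct.

For $b<1$, variable $j$ has expected degree of order $(n/j)^{1/(\beta-1)}$ in both models. Until Section 6, $\Phi$ is one of the formulas in Theorem 1.1. We write $\operatorname{opt}(\Phi)$ for the least number of violated clauses. An event holds *w.h.p.* if it fails with probability $n^{-\Omega(1)}$. We use $D(\cdot\|\cdot)$ for Kullback–Leibler divergence and $\|\cdot\|$ for the $\ell_1$ norm.

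**Layers.** Let $\delta$ be small with $1/\delta\in\mathbb N$, and put $\delta'=1-e^{-\delta}$. *Layer* $i$ consists of the variables in $(ne^{(i-1)\delta},ne^{i\delta}]$. A clause *type* is a tuple of integers $\tau=(i_1,\dots,i_k,t)$ with $0\le t-\max\tau<1/\delta$, where $\max\tau=\max_l i_l$. Its *rate* and *weight* are
$$\lambda_\tau=(1-\delta)\,\frac{rb^{k-1}}k\,\delta\,e^{(1-kb)\delta\max\tau}\prod_{l=1}^k\delta'e^{b\delta i_l},\qquad g_\tau=e^{-t\delta}.$$
Adding $1$ to every entry of $\tau$ multiplies $\lambda_\tau$ by $e^\delta$ and $g_\tau$ by $e^{-\delta}$.

The *layered formula* $\Phi_T$ lives on the layers $-T/\delta<i\le0$. For each type on these layers it has a Poisson$(\lambda_\tau n)$ number of clauses, whose $l$-th variable is uniform in layer $i_l$.

**Lemma 2.3.** *Fix $\delta$ and $T\in\mathbb N$. Up to an event of probability $o(1)$, one can generate $\Phi_T$ from $\Phi$ in polynomial time, adding $O(1)$ clauses and deleting $O(\delta+e^{-T/2k})\,n$ clauses in expectation.*

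*Proof.* Put the literals of each clause in random order. In the growing model the clauses form a Poisson process. An ordered tuple of distinct variables $j_1,\dots,j_k>ne^{-T}$ with maximum $j$ has rate
$$(1+o(1))\,\frac{rb^{k-1}}{k}\,j^{1-kb}\prod_l j_l^{\,b-1}.\tag{2.1}$$
In the static model, keep a Poisson number of clauses with mean $(1-\delta/2)rn$. This gives $1-\delta/2$ times the same rate, with $b=1/k$.

The layered rate is $1-\delta$ times (2.1) evaluated at the right endpoints of the layers. Since the exponents are nonpositive, we obtain it by thinning, and we keep a $1-O(\delta)$ fraction of these clauses. Then choose $t$ uniformly for each clause and add the clauses with repeated variables. The expected number of clauses that meet the first $ne^{-T}$ variables is $O(e^{-T/2k}n)$. ∎

**Nested values.** Put $\zeta_j=e^{j\delta}$ and $c_j=1/\zeta_j-1/\zeta_{j+1}=\delta'/\zeta_j$. A *process* is a finite probability space with law $\rho$ and a filtration $(\mathcal F_j)_{j\in\mathbb Z}$ that is constant for small $j$ and discrete for large $j$. We call $j$ the *round*. Information that is present in all rounds is *static*.

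Given a payoff $H$, let $V_j=H$ for large $j$ and
$$V_{j-1}=\zeta_j^{-1}\ln\mathbb E\big[e^{\zeta_jV_j}\mid\mathcal F_{j-1}\big].$$
The *value* is $\operatorname{val}=\mathbb EV_{-\infty}$. The *tilted law* $\rho^H$ keeps the law of the static information and multiplies the conditional law of round $j$ by $e^{\zeta_j(V_j-V_{j-1})}$.

By backward induction, the value is monotone in $H$, lies between $\mathbb EH$ and $\max H$, and is additive over independent processes. Likewise $(\rho^H)^{H'}=\rho^{H+H'}$.

Let $\mu\ll\rho$ agree with $\rho$ on the static information. Let $D_j(\mu\|\rho)$ be the $\mu$-expected divergence between the conditional laws of round $j$, and let $h_j$ be the divergence on $\mathcal F_j$. The *cost* of $\mu$ is
$$W(\mu)=\sum_jD_j(\mu\|\rho)/\zeta_j=\sum_jc_jh_j.$$
Since $D_j(\mu\|\rho)-D_j(\mu\|\rho^H)=\zeta_j\mathbb E_\mu[V_j-V_{j-1}]$, we have
$$\operatorname{val}-\big(\mathbb E_\mu H-W(\mu)\big)=\sum_jD_j(\mu\|\rho^H)/\zeta_j\ \ge0.\tag{2.2}$$
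In particular, revealing information later lowers all costs and so raises the value.

## 3 Scale-Invariant Messages are Almost Causal

Fix positive integers $L,\Delta,A$, and put $J=A/\delta$ and $J'=\lceil3\delta^{-1}\ln(1/\delta)\rceil+2$. A type is *short* if $t-\min_l i_l\le L/\delta$. A *class* is a pair $(\tau,l)$ of a short type and a position.

Imagine that all layers $i\in\mathbb Z$ are present. A variable of layer $i=i_l$ then has a Poisson number of occurrences of class $(\tau,l)$, with mean $\lambda_\tau/(\delta'e^{i\delta})$. The sum $d$ of these means does not depend on $i$ and is bounded in terms of $k,r,L$.

Throw the occurrences into $\Delta$ *slots* at random, and keep one random occurrence in each nonempty slot. The slots are then independent, and each has class $(\tau,l)$ with probability
$$\frac{\varrho\,\lambda_\tau}{\delta'e^{i\delta}\Delta},\qquad\text{where }\varrho=\frac{1-e^{-d/\Delta}}{d/\Delta}\ge1-\frac d\Delta.$$

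**Messages and stars.** A *message* of layer $i$ is a sequence $X=(X^j)_j$ of symbols from finite alphabets, blank unless $i-J'<j\le i+J+1$. Its last symbol is a bit, where $1$ means that a literal is false. Let $P$ be a law for messages of layer $0$. Messages of layer $i$ have law $P$ delayed by $i$ rounds.

The *star* of a variable in layer $i$ is the following process.

- The classes and signs of its slots are static.
- A slot of class $(\tau,l)$ receives $k-1$ independent messages, of layers $i_{l'}$ for $l'\ne l$. Their $j$-th symbols are revealed in round $j$.
- The truth value of the variable is uniform and is revealed in round $i+J$.
- The payoff is $-\sum g_\tau$, summed over the slots whose own literal is false and whose $k-1$ incoming bits all equal $1$.

Let $\nu$ be the tilted law of the star.

The *cavity process* $U$ of a slot is the star formed by the other $\Delta-1$ slots, with its own tilted law, together with the sign of the slot. Its *bit* says whether the slot's literal is false. The law of $U$ does not depend on the class of the slot. Since $\zeta_jg_\tau$ depends only on $j-t$, the cavity process of layer $i$ is that of layer $0$ delayed by $i$ rounds.

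Let $\mathcal K_0=\{0,1\}$, and let $\mathcal K_{m+1}$ be the compact space of probability measures on $\mathcal K_m$. The *state* of $U$ in round $i+J$ is its bit. In an earlier round $j$, the state is the conditional law of the next state given the present information; it lies in $\mathcal K_{i+J-j}$. States of messages are defined in the same way.

The slot sends an *outgoing message* $X$. For $i-J'\le j<i+J$, the symbol $X^{j+1}$ is a randomized rounding of the state of $U$ in round $j$. It is drawn with fresh randomness from a continuous partition of unity subordinate to a finite cover by small sets. The last symbol is the bit. We include $X^{j+1}$ in the history $U^{\le j}$, and we regard the outgoing messages as part of $\nu$.

For a class $(\tau,l)$, let $Y$ be the tuple of incoming messages, independent of $U$. Let $H_\tau$ be $-g_\tau$ times the product of the $k$ bits. We define two values of $H_\tau$:

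- $F(s)$ is the value for $(U,Y)$ when $U$ is delayed by $s\in\mathbb Z$ rounds.
- $\tilde F(s)$ is the value for $(X,Y)$ when $X$ is delayed by $s$ rounds.

**Lemma 3.1.** *The roundings and $P$ can be chosen so that $X$, under the law of $U$ in layer $0$, has law $P$, and so that for every class and every $s\in\{-1,0,1\}$,*
$$F(s+1)\le\tilde F(s)\le F(s+1)+\delta^3g_\tau.\tag{3.1}$$

*Proof.* The first inequality holds because $X^{\le j}$ is part of $U^{\le j-1}$.

For the second, let $V_j$ and $\tilde V_j$ be the value processes of $F(s+1)$ and $\tilde F(s)$. Let $j_0$ be the round in which the first symbol of the delayed $X$ appears. By backward induction, $V_j$ is a continuous function of the $k$ current states, and this function does not depend on $P$. Up to shifts, only finitely many such functions occur for $j\ge j_0$.

We can therefore choose the covers so that $V_j$ varies by at most $\omega g_\tau$ among states that round to the same symbol, for any prescribed $\omega>0$. If $\tilde V_{j+1}\le V_{j+1}+a$ pointwise, the tower property gives $\tilde V_j\le V_j+a+\omega g_\tau$. Thus $\tilde V_{j_0}\le V_{j_0}+\delta^3g_\tau/2$ for small $\omega$.

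Since $t\ge i_l$, we have $\zeta_{j_0}g_\tau\le\delta^3$. Jensen's inequality and Hoeffding's lemma give
$$\tilde F(s)\le\zeta_{j_0}^{-1}\ln\mathbb Ee^{\zeta_{j_0}\tilde V_{j_0}}\le\mathbb E\tilde V_{j_0}+\delta^3g_\tau/8.$$
Together with $\mathbb EV_{j_0}\le F(s+1)$, this proves (3.1) for every $P$.

Finally, the law of $X$ is continuous in $P$. Indeed, values, states and roundings vary continuously on histories of positive probability. The other histories contribute little under a small perturbation, because the tilted densities are uniformly bounded. Brouwer's theorem gives a fixed point. ∎

Fix this $P$. The *transcript* of a slot consists of its outgoing and incoming messages, ordered by position. The *clause law* $\chi_\tau$ is the law of $k$ independent messages of layers $i_1,\dots,i_k$, tilted by $H_\tau$. The corresponding value $v_\tau$ equals $\tilde F(0)$ for every position $l$.

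Let $\mu=\mu_{\tau,l}$ be the law of $(U,Y)$ under $\nu$, given that the slot has class $(\tau,l)$. Tilts compose, so $\mu$ is the tilted law that belongs to $F(0)$. Let $\tilde\mu$ be its marginal on the transcript, and put
$$I_j=I_\mu\big(Y^j;\,U^{\le j}\ \big|\ X^{<j},Y^{<j}\big).$$
This mutual information measures how much the incoming symbols depend on what the receiver has not yet announced. The next lemma is where the random positions of the variables are used.

**Lemma 3.2.** *There are numbers $q_{\tau,l}$ such that*
$$\sum_jD_j(\tilde\mu\|\chi_\tau)/\zeta_j\le q_{\tau,l},\qquad\sum_jI_j/\zeta_j\le q_{\tau,l}/\delta',\qquad\sum\lambda_\tau q_{\tau,l}\le C\delta^2.$$
*The last sum is over all classes with $-T/\delta<i_l\le0$, and $C$ depends only on $k,r,L,T$.*

*Proof.* Let $h(j,j')$ be the divergence of $\mu$ from the untilted product law on $(U^{\le j},Y^{\le j'})$. Define $\tilde h(j,j')$ likewise on $(X^{\le j},Y^{\le j'})$. Then $\tilde h(j+1,j')\le h(j,j')$. All mixed differences of $h$ are conditional mutual informations, so they are nonnegative.

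In the problems $F(s)$ and $\tilde F(s)$, the costs of $\mu$ and $\tilde\mu$ are
$$W_s=\sum_jc_jh(j-s,j),\qquad\tilde W_s=\sum_jc_j\tilde h(j-s,j).$$
Put $G_s=F(s)-(\mathbb E_\mu H_\tau-W_s)$. By (2.2), $G_s\ge0$ and $G_0=0$. For $s\ge1$ let
$$B_s(j)=h(j,j)-h(j-s,j)-h(j,j-s)+h(j-s,j-s)\ge0.$$
Because $c_{j+s}=e^{-s\delta}c_j$, we have $\sum_jc_jB_s(j)=(W_0-W_s)-e^{-s\delta}(W_{-s}-W_0)$. Using $G_{-s}\ge0$, we obtain
$$G_s+\sum_jc_jB_s(j)\le F(s)-F(0)-e^{-s\delta}\big(F(0)-F(-s)\big).\tag{3.2}$$

Define $q(o)=F(o+1)-F(o)-e^{-\delta}\big(F(o)-F(o-1)\big)$. By (3.2), $q(0)\ge0$. The same argument applied to the delayed process gives $q(o)\ge0$ for every $o$. Since $F$ is nondecreasing with values in $[-g_\tau,0]$,
$$\sum_{o\in\mathbb Z}q(o)=\delta'\big(F(\infty)-F(-\infty)\big)\le\delta g_\tau.\tag{3.3}$$
For $s=2$, the right side of (3.2) is $q(1)+(1+e^{-\delta})q(0)+e^{-\delta}q(-1)$. We set
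$$q_{\tau,l}=q(-1)+2q(0)+q(1)+\delta^3g_\tau.$$

By (2.2), the first sum in the lemma equals $\tilde F(0)-(\mathbb E_\mu H_\tau-\tilde W_0)$. By (3.1) and $\tilde W_0\le W_1$, this is at most $G_1+\delta^3g_\tau\le q_{\tau,l}$.

For the second sum, write
$$\begin{aligned}I_j&=[h(j,j)-h(j,j-1)]-[\tilde h(j-1,j)-\tilde h(j-1,j-1)]\\&\le[h(j,j)-h(j,j-1)-h(j-2,j)+h(j-2,j-1)]+[h(j-2,j)-\tilde h(j-1,j)].\end{aligned}$$
The first bracket of the last line is at most $B_2(j)$. Summed with weights $c_j$, the second bracket gives
$$W_2-\tilde W_1\le G_2+\tilde F(1)-F(2)\le G_2+\delta^3g_\tau.$$
Hence $\sum_jc_jI_j\le q_{\tau,l}$ by (3.2).

For the third sum, fix $l$, $t$ and all layers except $i_l$. Changing $i_l$ only translates the function $F$. By (3.3), the sum of $q_{\tau,l}$ over $i_l$ is therefore at most $C\delta$. There are at most $C\delta^{-k}$ choices for the fixed data, and $\lambda_\tau\le C\delta^{k+1}$. ∎

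## 4 Below the Threshold, the Messages Satisfy Almost All Clauses

Let $\chi_\tau(\mathrm{viol})$ be the probability under the clause law that all $k$ bits equal $1$.

**Proposition 4.1.** *If $\liminf_n\mathbb E\operatorname{opt}(\Phi)/n=0$ and $\Delta\ge2d$, then*
$$\sum_{\tau\ \mathrm{short},\ \max\tau\le0}\lambda_\tau\,\chi_\tau(\mathrm{viol})=O_{k,r}\big(\delta+e^{-bL}+d/\Delta+e^{-A}\big).$$

We first bound the value of a star. For a class $(\tau,l)$ put $w_{\tau,l}=F(0)+(F(1)-F(0))/\delta'$.

**Lemma 4.2.** *The value of a star is at most the expected sum of $w_{\tau,l}$ over its nonempty slots. Moreover,*
$$\sum_{l=1}^kw_{\tau,l}-(k-1)v_\tau\le g_\tau\big(O_k(\delta)-\chi_\tau(\mathrm{viol})\big).$$

*Proof.* Divergence from a product law is superadditive. So the cost of $\nu$ is at least the expected sum, over the nonempty slots, of
$$\sum_j\frac{h(j-1,j)-h(j-1,j-1)}{\zeta_j}=\frac{W_1-e^{-\delta}W_0}{\delta'}=W_0-\frac{W_0-W_1}{\delta'}.$$
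Since $\mathbb E_\mu H_\tau-W_0=F(0)$ and $W_0-W_1\le F(1)-F(0)$, the first claim follows.

For the second, let $W\le g_\tau$ be the cost of $\chi_\tau$. Let $a_l$ be the same sum as $W$, but with the divergence in each round taken only for the symbol in position $l$, given the past transcript. Superadditivity gives $\sum_la_l\le W$.

Advancing message $l$ by one round raises the cost of $\chi_\tau$ by exactly $e^\delta\delta'a_l$. By (3.1) and (2.2),
$$F(1)-F(0)\le\tilde F(0)-\tilde F(-1)+\delta^3g_\tau\le e^\delta\delta'a_l+\delta^3g_\tau.$$
Also $F(0)\le F(1)\le v_\tau$. The left side of the second claim is thus at most $v_\tau+e^\delta W+2k\delta^2g_\tau$. Now use $v_\tau=-g_\tau\chi_\tau(\mathrm{viol})-W$. ∎

*Proof of Proposition 4.1.* We apply the interpolation of [12, 23] to $\Phi_{T'}$, where $T'$ is large. Here $v_\tau\in[-g_\tau,0]$ is defined for all types, short or not.

Choose $B$ larger than $\zeta_j$ for all of the finitely many relevant rounds. Let $(z_\alpha)$ be a Ruelle probability cascade with parameters $\zeta_j/B$. Generate each message along the tree of the cascade, one symbol per level, so that it has a bit at every leaf $\alpha$. For a payoff $H$ of such messages, $B^{-1}\mathbb E\ln\sum_\alpha z_\alpha e^{BH^\alpha}$ equals its nested value [21, Theorem 2.9].

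For $\theta\in[0,1]$, take independent Poisson families of clauses of each type $\tau$:

- ordinary clauses, at rate $\theta\lambda_\tau n$;
- for each $l$, clauses with a random literal in position $l$ and fresh messages elsewhere, at rate $(1-\theta)\lambda_\tau n$;
- clauses made of $k$ fresh messages, at rate $\theta(k-1)\lambda_\tau n$.

Let $H(\sigma,\alpha)$ be minus the total weight of the violated clauses, and put
$$\phi(\theta)=B^{-1}\mathbb E\ln\sum_{\sigma,\alpha}z_\alpha e^{BH(\sigma,\alpha)}.$$
Write $\langle\cdot\rangle$ for the average over $m$ independent samples $(\sigma,\alpha)$ from the associated Gibbs measure. Let $x_i$ be the probability that a random literal of layer $i$ is false in all $m$ samples. Let $y_i$ be the probability that a fresh message of layer $i$ has bit $1$ in all of them. Expanding the logarithm gives
$$\phi'(\theta)=-\frac nB\sum_{m\ge1}\frac1m\sum_\tau\lambda_\tau(1-e^{-Bg_\tau})^m\,\mathbb E\Big\langle\prod_lx_{i_l}-\sum_lx_{i_l}\prod_{l'\ne l}y_{i_{l'}}+(k-1)\prod_ly_{i_l}\Big\rangle.$$

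Sum the coefficients over $t$. Because $kb\ge1$, the result is $\prod_le^{b\delta i_l}$ times a nonnegative, nonincreasing function of $\max\tau$. Such a function is a nonnegative combination of indicators $\mathbf 1[\max\tau\le s]$. Each indicator contributes $x^k-kxy^{k-1}+(k-1)y^k\ge0$, where $x=\sum_{i\le s}e^{b\delta i}x_i$ and $y=\sum_{i\le s}e^{b\delta i}y_i$. Hence $\phi(1)\le\phi(0)$.

At $\theta=1$, the weights are at most $e^{T'}$, so
$$\phi(1)\ge-e^{T'}\,\mathbb E\operatorname{opt}(\Phi_{T'})+(k-1)n\sum_\tau\lambda_\tau v_\tau.$$
By Lemma 2.3, the first term is $o(n)$ along a subsequence.

At $\theta=0$, $\phi$ is a sum over the variables. A variable of layer $i$ contributes the nested value of $B^{-1}\ln\sum_\sigma e^{BH(\sigma)}$, where $\sigma$ ranges over its two truth values. Replacing $B$ by $\zeta_{i+J}$ increases this value. So does moving the sum over $\sigma$ past the rounds later than $i+J$, by Minkowski's inequality. Deleting occurrences increases it as well. The contribution is therefore at most the value of the star plus $(\ln2)/\zeta_{i+J}+o(1)$. This applies to all layers at distance more than $L/\delta$ from both ends. For the remaining layers we bound the value of the star by $0$.

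All terms per layer are invariant under shifts. Let $n\to\infty$ along the subsequence, divide by the number of layers, and let $T'\to\infty$. With Lemma 4.2, and with sums restricted to $\max\tau=0$, we obtain
$$\varrho\sum_{\rm short}\lambda_\tau g_\tau\big(\chi_\tau(\mathrm{viol})-O_k(\delta)\big)\le(k-1)\Big[(1-\varrho)\sum_{\rm short}\lambda_\tau g_\tau+\sum_{\rm not\ short}\lambda_\tau g_\tau\Big]+\delta'e^{-A}\ln2.$$
Here $e^{-1}\le g_\tau\le1$. The rates sum to $O(\delta')$, and those of the types that are not short sum to $O(\delta'e^{-bL})$. Finally, the layer $\max\tau=i$ contributes $e^{i\delta}$ times as much to the claimed sum as layer $0$, and $\sum_{i\le0}e^{i\delta}=1/\delta'$. ∎

## 5 Almost Causal Messages Can Be Generated on the Input

We now give every variable of $\Phi_T$ a star with law $\nu$, in such a way that the $k$ slots of most input clauses have the same transcript. In this section, $C$ denotes constants that depend only on $k,r,L,T,\Delta,A$. Constants $C_K$ may also depend on an integer $K\le1/\delta$. Neither depends on $\delta$ or on the alphabets.

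**Configurations.** At a given round, a *configuration* consists of a star history for each variable and a collection of lists. The *label* of a nonempty slot is its type together with its transcript so far. For each label and each position, there is a list of the slots with that label and position. The $m$-th entries of the $k$ lists of a label form a *row*, provided that they all exist.

A configuration is *regular* if the following hold, up to an error of $o(1)$ in total variation.

- Given the stars, the lists are independent uniformly random orderings.
- In each layer, the stars lie in the support of $\nu$, restricted to the rounds so far, and their empirical law converges to it in probability.

A slot can be deleted by moving the last entry of its list into its place. It can be inserted by appending it and swapping it with a uniformly random entry of the resulting list. Both operations preserve uniformity and destroy at most two rows. This gives the following fact.

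**Lemma 5.1.** *If the stars of $m$ variables are replaced, using randomness independent of the lists, then the lists can be updated so that they stay uniform and at most $4\Delta m$ rows are destroyed.*

Initially, the rows are the short clauses of $\Phi_T$, in random order. Give each variable additional Poisson occurrences for the short types that involve missing layers. Then throw the occurrences into slots as in Section 3 and delete the surplus. This yields a regular configuration and destroys at most $2d^2n/\Delta+o(n)$ rows in expectation.

**Steps.** We split each round of a star into *steps*. For $l=1,\dots,k$ in turn, the slots in position $l$ first send their symbols, one slot per step. Then the other slots receive their symbols of position $l$. The truth value, if it is due, is revealed last.

For a sending or receiving step, let $\kappa$ be its conditional law under $\nu$ given the past of the star. Let $y$ be the class and the transcript so far of the slot concerned, and let $\chi=\chi_\tau(\cdot\mid y)$. The *mismatch* of the step is $\mathbb E_\nu\|\nu(\cdot\mid y)-\chi\|$. The *defect* of a receiving step is $\mathbb E_\nu D(\kappa\|\chi)$. Let $t_j$ and $d_j$ be the total mismatch and total defect in round $j$, summed over all variables and divided by $n$, in the limit $n\to\infty$.

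**Lemma 5.2.** *We have $\sum_jd_j/\zeta_j\le C\delta$ and $\sum_jt_j\le C\sqrt\delta$.*

*Proof.* In a receiving step of round $j$, condition additionally on all of $U^{\le j}$. By convexity, this only increases the defect. The outgoing symbols of the other slots can then be dropped from the conditioning, because they are generated from earlier rounds with fresh randomness. By the chain rule, the defects of one slot in round $j$ sum to at most $I_j+D_j(\tilde\mu\|\chi_\tau)$.

By Pinsker's inequality, the mismatches of that slot sum to at most $\sqrt{2kD_j(\tilde\mu\|\chi_\tau)}$. Now apply Lemma 3.2, for the second claim together with Cauchy–Schwarz. Here $\zeta_j\le C$ in all active rounds, so $\sum_j\zeta_j\le C/\delta$. ∎

Repairing every round separately could cost $\sum_j\sqrt{d_j}$, which is only bounded by a constant. We gain a factor $\sqrt K$ by treating $K$ consecutive rounds together. We call such a block a *phase*.

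**Lemma 5.3.** *Let $\bar d$ and $\bar t$ be the sums of $d_j$ and $t_j$ over a phase. Let $\eta>0$ be sufficiently small in terms of $k,\Delta,K$, and put $\bar e=C_K(\bar d/\eta+\bar t)$. For every $\gamma>0$, a regular configuration can be carried through the phase in expected polynomial time, staying regular, while the expected number of destroyed rows is at most*
$$Cn\Big(\sqrt{\bar d+C_K\eta^2\bar e}+\bar e+\gamma\Big)+o(n).$$

*Proof.* **(a) A consistent star law.** In each layer we define a law $\nu'$ step by step, starting from the law of the old stars. A hat denotes the conditional average over the past given $y$, under the part of $\nu'$ defined so far. On pasts of $\nu$-probability zero, set $\kappa=\chi$.

- In a sending step, draw a symbol from $\kappa$ and pass it through an optimal coupling of $\hat\kappa$ and $\chi$.
- In a receiving step, write $\kappa=\chi(1+f)$. Put $f_0=f\,\mathbf 1[|f|\le\eta]$, then $f_1=f_0-\sum\chi f_0$, and then $\varphi=f_1-\hat f_1$. Draw the symbol from $\chi(1+\varphi)$.
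- The step that reveals the truth value is unchanged.

The sums run over the possible symbols. We have $|\varphi|\le4\eta$, and each new kernel for a symbol has conditional average $\chi$. Therefore, under $\nu'$, a slot with old label $y$ gets the new label $y'$ with probability exactly $\chi_\tau(y'\mid y)$.

Consider a step with defect $d_0$ and mismatch $t_0$, and let $e$ be the $\ell_1$ distance between $\nu$ and $\nu'$ before it. The inequality $(1+f)\ln(1+f)-f\ge\min(f^2,\eta|f|)/3$ gives
$$\mathbb E_\nu\sum\chi|f-f_0|\le3d_0/\eta,\qquad\mathbb E_\nu\sum\chi f_0^2\le3d_0.$$
Replacing $\nu$ by $\nu'$ changes the expected norm of a conditional average by at most $2e$, for any signed kernel of norm at most $2$. So the step increases $e$ by at most $6e+t_0+12d_0/\eta$. The two centerings are orthogonal projections, so $\mathbb E_{\nu'}\sum\chi\varphi^2\le3d_0+\eta^2e$.

A phase has $O(kK\Delta)$ steps. Summing over steps and variables, we get
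$$\sum_v\|\nu'-\nu\|\le\bar en+o(n),\qquad\sum_{v,\,\rm steps}\mathbb E_{\nu'}\sum\chi\varphi^2\le(3\bar d+C_K\eta^2\bar e)n+o(n).\tag{5.1}$$

**(b) The planted matching.** Ignore old labels that have limiting frequency zero in some position; they have $o(n)$ rows. For each other label, take the first $1-\gamma$ fraction of its rows, and call their slots in position $1$ *anchors*. The remaining rows count as destroyed. Condition on the old stars and on the ordered anchors.

Extend all stars independently according to $\nu'$, and call the result $\xi$. Let $\mathcal G$ be the event that the number of slots with each new label is within $n^{2/3}$ of its mean, in each position and in each initial segment of the anchors. This event has probability $1-o(1)$, and we condition $\xi$ on it.

Process the anchors in order. In the *planted matching*, an anchor picks, for each position $l\ge2$, a uniformly random unused slot with the same new label. In the *null matching*, only the old labels have to agree. The current lists are a sample of the null matching.

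A *candidate* for an anchor is a tuple of unused slots that the null matching could pick. Let $Q(\xi)$ be the ratio of its planted probability to its null probability. On $\mathcal G$, the unused slots with old label $y$ number $\Omega(n)$ in each position, and a fraction $\chi_\tau(y'\mid y)+o(1)$ of them have new label $y'$. Hence
$$Q(\xi)=(1+o(1))\,\mathbf 1[\text{the $k$ new labels agree}]\,\chi_\tau(y'\mid y)^{1-k}\le\Lambda\tag{5.2}$$
for a constant $\Lambda\ge2$. For every $\xi$, the average of $Q(\xi)$ over all candidates is $1$.

**(c) The planted matching is close to the null matching.** For a partial matching $M$, define a law $\mathrm{Run}_M$ for $\xi$ by running the steps in order. Senders and truth values follow their kernels in $\nu'$. A matched receiver copies the sender's symbol, and an unmatched receiver draws from $\chi$.

Each symbol in a row has $k-1$ receivers, whose factors $\chi$ cancel against those in (5.2). Thus
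$$\nu'(\xi)\prod_{\text{rows of }M}\mathbf 1[\text{agree}]\,\chi_\tau(y'\mid y)^{1-k}=\mathrm{Run}_M(\xi)\prod_{\text{receiving steps}}(1+\varphi).\tag{5.3}$$
Compare the planted law of $(M,\xi)$ with the law in which $M$ is null and $\xi\sim\mathrm{Run}_M$. By (5.2) and (5.3), their divergence is $\mathbb E\sum\ln(1+\varphi)+o(n)$. By (5.1), this is at most $(3\bar d+C_K\eta^2\bar e)n+o(n)$. The same bound then holds for the divergence between the two laws of $M$.

Now let $M$ be the planted matching built before a given anchor, and let the candidate be uniform. The likelihood ratio of the next row is $\mathbb E[Q\mid M]$. The chain rule, Pinsker's inequality and Cauchy–Schwarz give
$$\sum_{\rm anchors}\mathbb E\big|\mathbb E[Q\mid M]-1\big|\le Cn\sqrt{\bar d+C_K\eta^2\bar e}+o(n).\tag{5.4}$$

**(d) The likelihood ratio is local.** Let $\mathcal B$ be the set of variables within distance $R$ of the anchor and the candidate in the hypergraph $M$. Put
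$$Z=\mathbb E[Q\mid M,\ \xi\text{ outside }\mathcal B].$$
We claim that $\mathbb E|Z-\mathbb E[Q\mid M]|\le\varepsilon_R+o(1)$ for every anchor, where $\varepsilon_R\to0$ as $R\to\infty$.

Let $N_l(y')$ count the slots in position $l$ with new label $y'$, and let $m(y')$ count the rows of $M$ with that label. The exact law of $\xi$ given $M$ is proportional to
$$\mathbf 1_{\mathcal G}\,\nu'(\xi)\prod_{\rm rows}\mathbf 1[\text{agree}]\prod_{l\ge2}\prod_{y'}\frac{(N_l(y')-m(y'))!}{N_l(y')!}.\tag{5.5}$$
A change inside $\mathcal B$ alters each count by $O(1)$ and preserves the totals for each old label. With probability $1-o(1)$, no such change leaves $\mathcal G$. So ratios of (5.5) under these changes agree with ratios of (5.3) up to a factor $1+o(1)$.

It remains to study (5.3). Generate $\mathrm{Run}_M$ from independent seeds, one for each variable. A star depends only on seeds within distance $kK+1$. Hence (5.3) is a product measure on seeds, reweighted by factors of bounded range that equal $1+O(kK\Delta\eta)$.

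For small $\eta$, Dobrushin's condition holds [26, Chapter 8]. The conditional mean of the leading term of (5.2), given all seeds at distance more than $R-kK-1$, then varies by an amount that tends to zero with $R$, uniformly in those seeds. These seeds determine $\xi$ outside $\mathcal B$. So, with probability $1-o(1)$, $Z$ is close to a number that depends only on $M$ and the candidate. Since $\mathbb E[Z\mid M]=\mathbb E[Q\mid M]$, the claim follows.

**(e) Coupling the two matchings.** Sample $\xi$. For each anchor in turn, repeat the following trial until a candidate is accepted.

1. With probability $1/\Lambda$ the trial is *real*, and the candidate is the rest of the anchor's current row. Otherwise the candidate is uniformly random.
2. Compute $Z$ from (5.5). Accept with probability $\min(1,Z)$ in a real trial, and with probability $(Z-1)_+/(\Lambda-1)$ otherwise.
3. Resample $\xi$ on $\mathcal B$ from its conditional law given $M$ and the outside. Weight this law by $Q$ after acceptance, and by $\Lambda-Q$ after rejection.
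4. If a trial that is not real is accepted, swap the candidate into the anchor's row. If a real trial is rejected, swap each entry of the row in position $l\ge2$ with a uniformly random unused slot of its list.

After every trial, the unused parts of the lists in positions $l\ge2$ are again uniform and independent of $(M,\xi)$. So the candidate is uniform in both kinds of trial, and it is accepted with overall probability $Z/\Lambda$.

Consequently, a trial has the same joint law for its candidate, its outcome and the resulting $\xi$ as a trial that keeps $\xi$ and accepts with probability $Q(\xi)/\Lambda$. Such a trial succeeds with probability $1/\Lambda$ for every $\xi$, so rejection does not change the law of $(M,\xi)$. This is rejection sampling, and it produces exactly the planted matching.

Rows are destroyed only in line 4, at most $k$ at a time. An anchor needs $\Lambda$ trials on average, so it triggers a swap $\mathbb E|Z-1|$ times in expectation. By (d) and (5.4), the loss is within the claimed bound once $R$ is large enough.

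**(f) Restoring regularity.** Start the lists of the new labels with the rows of $M$, and append the other slots in random order. Given $\xi$, these lists are uniform, up to the $o(1)$ error from conditioning on $\mathcal G$. Finally, pass each star independently through an optimal coupling of $\nu'$ and $\nu$. By (5.1) and Lemma 5.1, this destroys at most $C\bar en+o(n)$ rows in expectation. ∎

## 6 The Algorithm Reaches the Threshold

> **Algorithm 1.**
> 1. Thin $\Phi$ to $\Phi_T$ and build the initial configuration.
> 2. Apply Lemma 5.3 to each phase in turn, with $\eta=\delta^{2/3}$.
> 3. Output the truth values in the final stars, and set the other variables arbitrarily.

**Proposition 6.1.** *If $\liminf_n\mathbb E\operatorname{opt}(\Phi)/n=0$, then for every $\varepsilon>0$ a polynomial-time algorithm w.h.p. finds an assignment that violates at most $\varepsilon n$ clauses.*

*Proof.* There are at most $C\delta^{-1}\ln(1/\delta)$ active rounds. Let $\bar\zeta$ be the largest $\zeta_j$ in a phase. Summing over the phases, Lemma 5.2 gives
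$$\sum\sqrt{\bar d}\le\Big(\sum\bar d/\bar\zeta\Big)^{1/2}\Big(\sum\bar\zeta\Big)^{1/2}\le\Big(C\delta\cdot\frac C{K\delta}\Big)^{1/2}\le\frac C{\sqrt K}.$$
It also gives $\sum\bar e\le C_K\delta^{1/3}$. By Cauchy–Schwarz, $\sum\eta\sqrt{\bar e}\le C_K\delta^{1/3}\sqrt{\ln(1/\delta)}$.

Suppose that an input clause is still a row at the end. Then its $k$ slots have the same transcript, and each slot's own bit records whether its literal is false. So the clause is violated only if all bits in the transcript of its first slot equal $1$. The expected number of such slots is at most $n\sum\lambda_\tau\tilde\mu_{\tau,1}(\mathrm{viol})+o(n)$, summed over short types on the layers of $\Phi_T$. By Lemma 3.2 and Pinsker's inequality, replacing $\tilde\mu_{\tau,1}$ by $\chi_\tau$ changes the sum by at most $C\delta$. Proposition 4.1 then applies.

Taking $\gamma$ small enough, the expected number of violated clauses, divided by $n$, is at most
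$$O_{k,r}\Big(\delta+e^{-T/2k}+e^{-bL}+\frac{d+d^2}\Delta+e^{-A}\Big)+\frac C{\sqrt K}+C_K\delta^{1/3}\sqrt{\ln(1/\delta)}+o(1).$$
Choose $T,L,A$, then $\Delta$, then $K$, and then $\delta$. This makes the bound smaller than $\varepsilon/4$.

The algorithm uses finitely many constants. Defects and mismatches are continuous in $\nu$ and $\chi_\tau$ when the supports are fixed, so we may hard-wire nearby rational laws and a rational $\eta$. Lemma 5.1 absorbs the change in the initial stars. The probabilities that depend on $n$ need only $O(\log n)$ bits of precision.

Let $f(\Phi)$ be the probability that the algorithm, cut off after polynomial time, violates at most $\varepsilon n/2$ clauses. By Markov's inequality, $\mathbb Ef\ge1/3$ for large $n$.

It remains to amplify this probability. The formula is a product of independent blocks: single clauses in the static model, and the clauses brought by one variable in the growing model. Let $\mathsf Tf(\Phi)$ be the mean of $f$ after each block is resampled with probability $1-e^{-s}$. Choose $s>0$ so that this removes at most $\varepsilon n/2$ clauses, except with exponentially small probability.

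Reverse hypercontractivity [20] states that $\|\mathsf Tf\|_{-a}\ge\|f\|_a$ whenever $0<a<1$ and $s\ge\ln\frac{1+a}{1-a}$. It holds on every finite product space, and hence for Poisson blocks by approximation. Thus $\mathbb E(\mathsf Tf)^{-a}\le3$, and $\mathsf Tf(\Phi)\ge1/n$ with probability at least $1-3n^{-a}$. Run the algorithm on $n^2$ independent resamplings and return the best assignment for $\Phi$. ∎

The next lemma shows that the threshold is not degenerate. It uses the unit clause rule of Chao and Franco [7].

**Lemma 6.2.** *For the static model with $\beta=\beta^*$ and $r<2^{k-1}/\pi$, we have $\mathbb E\operatorname{opt}(\Phi)=o(n)$.*

*Proof.* Fix $h$ with $1/h\in\mathbb N$. In round $j=1,\dots,1/h$, set each variable that occurs in a unit clause so as to satisfy one such clause. Then set all remaining variables of index at most $(jh)^kn$ at random.

This rule has bounded radius, so we may analyze it on the limiting Galton–Watson tree. There, an occurrence belongs to the variable of index $z^kn$ with $z$ uniform in $(0,1)$, and this variable has Poisson$(rz^{1-k})$ further occurrences.

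Let $u_j$ be the probability that the variable of an occurrence would be set by round $j$ if its clause were deleted. Then $u_0=0$ and
$$1-u_{j+1}=\int_{(j+1)h}^1\exp\big(-r(u_j/2z)^{k-1}\big)\,dz.$$
We have $\int_0^\infty\big(1-e^{-r(u/2z)^{k-1}}\big)dz=au$, where $a=\frac12r^{1/(k-1)}\Gamma\big(1-\frac1{k-1}\big)$. Log-convexity of $\Gamma$ gives $\Gamma\big(1-\frac1{k-1}\big)^{k-1}\le\pi$, so $a<1$. Hence $u_{j+1}-u_j\le h+a(u_j-u_{j-1})$, and all increments are at most $h/(1-a)$.

The $k$ setting times of a clause's variables, with that clause deleted, are independent. If the last exceeds all others by at least two rounds, the rule satisfies the clause. So a clause is violated with probability $O(h)$. Let $h\to0$. ∎

*Proof of Theorem 1.1.* Let $r^*$ be the supremum of the densities with $\liminf_n\mathbb E\operatorname{opt}(\Phi)/n=0$. This lower limit is monotone and Lipschitz in $r$, so it vanishes exactly for $r\le r^*$. Part 2 is therefore Proposition 6.1. Adding or deleting a clause changes $\operatorname{opt}$ by at most one, so its variance is $O(n)$ by the Efron–Stein inequality. This gives part 1.

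At $\beta^*$, both models are approximated by the same layered formulas, so their thresholds agree. Lemma 6.2 gives $r_k^*\ge2^{k-1}/\pi$. A first moment bound gives $r^*\le2^k\ln2$ in every case. Finally, the rate (2.1) for parameters $(r,b)$ is at most the rate for $(r(kb)^{k-1},1/k)$. Hence $r^*\ge r_k^*/(kb)^{k-1}>0$ for all growing models. ∎

*Proof of Theorem 1.2.* Uniformly in $j$, the probability $p_j$ at exponent $\beta$ is at most $(1+o(1))kb$ times its value at $\beta^*$. The law of a clause at $\beta^*$ is therefore a mixture in which the law at $\beta$ has weight $w=(1-o(1))(kb)^{-k}$.

If $r<r_k^*/(kb)^k$, we can thus add random clauses to the input and obtain, w.h.p., a formula with exponent $\beta^*$ and density $r_k^*$ that contains it. Theorem 1.1 gives the bound on $r_{\rm alg}$.

If $r>r_k^*$, then at $\beta^*$ every assignment w.h.p. violates at least $cn$ clauses. The formulas for $\beta$ and $\beta^*$ can be coupled so that they differ in $(1-w)rn+o(n)$ clauses. For $\beta$ close to $\beta^*$ this is less than $cn/2$, so $r_{\rm sat}(\beta)\le r$. ∎

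## 7 Discussion of the Results

The exponent that separates satisfiable from unsatisfiable power law formulas is also one at which the algorithmic gap for nearly satisfying assignments vanishes. The proof attributes this to self-similarity rather than to heavy tails alone. Growing formulas with $b=1$ have light tails and no gap either. The static model is self-similar exactly at $\beta^*$. In the uniform model all variables lie on one scale, so the averaging in Lemma 3.2 is not available.

Three questions remain open. First, for static formulas with $\beta$ slightly above $\beta^*$, can the last $\varepsilon n$ violated clauses be removed efficiently? Second, how large is the gap for a fixed $\beta>\beta^*$? Third, our constants are enormous, and the theorems make no statement about practical solvers. It would be interesting to know whether a simple decimation or clause-learning procedure can exploit the same structure.
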